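\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs,esint,dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Lat}{\mathcal R}
\newcommand{\RLat}{\mathcal R^*}
\newcommand{\BZ}{{\Gamma^*}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sC}{\mathscr C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rd}{\mathrm d}
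\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\per}{\mathrm{per}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\sump}{\sideset{}{'}\sum}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title{A variational proof of the convergence rate of supercell defect energies in the reduced Hartree-Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gontier and Lahbabi which identifies the Makov-Payne term in the supercell energy of a charged defect, for an insulating crystal described by the reduced Hartree-Fock (rHF) model. The proof uses neither the minimizers of the defect problems nor their perturbation series. The nonlinear energy is compared with a quadratic one by completing a square and by testing one explicit state. We obtain the original error bound, for isotropic and anisotropic crystals, and we correct the sign of the $L^{-1}$ term in the original statement.
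\end{abstract}

\section{Introduction}

Local defects govern many electronic properties of insulators and semi-conductors. Their energies are usually computed in a \emph{supercell}, that is in a periodic box made of $L^3$ unit cells. In the reduced Hartree-Fock (rHF) model, the resulting error can be analysed rigorously. It is exponentially small in $L$ for a perfect insulator~\cite{GL1}. For a crystal with a local nuclear defect $\nu$, Canc\`es, Deleurence and Lewin~\cite{CDL} defined the defect energy $J_\nu$ in the whole space, and obtained it as the limit of the supercell defect energies $J_\nu^L$.

\medskip

If the charge $q=\int\nu$ is not zero, the defect interacts with its periodic images and the limit is reached slowly. A correction proportional to $q^2/L$ was predicted by Leslie and Gillan~\cite{LG} and by Makov and Payne~\cite{MP} (see~\cite{MH} for anisotropic crystals). Gontier and Lahbabi~\cite{GL} justified it by proving an expansion of the form
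\begin{equation}\label{eq:intro}
J_\nu=J_\nu^L+\frac{\beta q^2}{L}+O\left(\|\nu\|^3+\|\nu\|^2L^{-3}+\|\nu\|\re^{-\alpha L}\right),
\end{equation}
where $\beta$ is determined by the lattice and by the macroscopic dielectric matrix. Theirs is the only proof that we know of (see also the review~\cite{GLO}). It starts from the self-consistent equations of the minimizers, and expands the resolvent up to the sixth order in Schatten classes, uniformly in $L$. It then uses the main theorem of~\cite{GL1} to change the reference Hamiltonian, and studies each block of the dielectric operator near its singularity.

\medskip

The purpose of this article is to give a simpler proof of~\eqref{eq:intro}. We keep the general plan of~\cite{GL}, which is to isolate the quadratic part of the energy and to read it as a Riemann sum, but we use no result of~\cite{GL1,GL}. Three observations shorten the argument.
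\begin{enumerate}
\item The cubic remainder follows from the variational principle. The lower bound is obtained by completing a square. The upper bound comes from a trial state which is a polynomial of degree two in the linear response.
\item The self-consistent ground state of the perfect supercell is not needed. If one uses the potential of the infinite crystal in the supercell, the lack of self-consistency acts as a second defect, which is exponentially small. The triangle inequality removes it.
\item When the unknown is the potential, the quadratic problem has Bloch fibers which are smooth in the quasi-momentum, including at the origin. The singularity is then carried by one scalar denominator, whose Hessian gives the dielectric matrix.
\end{enumerate}

Several ingredients come from earlier works. The form~\eqref{eq:constraint} of the Pauli principle goes back to~\cite{BBHS} and is central in~\cite{CDL}. Frank, Lewin, Lieb and Seiringer~\cite{FLLS} used it to bound the energy of a perturbed Fermi gas from below, treating the diagonal and off-diagonal blocks separately as we do. The linear response and the dielectric matrix of the rHF crystal were studied by Canc\`es and Lewin~\cite{CL}, and the second order expansion of $J_\nu$ in the whole space was obtained by perturbation theory by Lewin and Rougerie~\cite{LR}. Reading an effective matrix from a Hessian in the quasi-momentum is familiar in homogenization~\cite{CV}. Finally, our estimate on singular Riemann sums is a variant of~\cite[Lemma B.4]{GL}. Results of this type go back to Lyness~\cite{Ly}, and the subtraction of the leading singularity is used for the Madelung correction of the exchange energy in~\cite{XLL}.

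\medskip

Section~\ref{sec:models} presents the models and the theorem. Section~\ref{sec:expansion} reduces the problem to a quadratic one. This quadratic problem is solved by Bloch theory in Section~\ref{sec:Bloch}, where the proof is concluded. A few estimates are postponed to Section~\ref{sec:proofs}, and the two facts that we need on Riemann sums are proved in the appendix.

\section{Presentation of the models and of the main result}\label{sec:models}

\subsection{The perfect crystal}

The setting is that of~\cite{GL}. Let $(a_j)$ and $(a_j^*)$ be two bases of $\R^3$ with $a_i\cdot a_j^*=2\pi\delta_{ij}$. They generate the lattices $\Lat$ and $\RLat$, with cells $\Gamma=\sum_j[-\frac12,\frac12)a_j$ and $\BZ=\sum_j[-\frac12,\frac12)a_j^*$. For $L\in\N^*$, we identify $\Gamma_L=L\Gamma$ with the torus $\R^3/L\Lat$. We write $L^2_\per=L^2(\Gamma_1)$, with inner product $\bra\cdot,\cdot\ket$, and $H^2_\per=H^2(\Gamma_1)$. A norm without index is the $L^2$ norm of a function or the norm of a bounded operator. The trace class and the Hilbert-Schmidt class are denoted by $\fS_1$ and $\fS_2$. The periodic Coulomb kernel and energy are
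\[
G_L(x)=\frac{4\pi}{|\Gamma_L|}\sum_{k\in L^{-1}\RLat\setminus\{0\}}\frac{\re^{\ri k\cdot x}}{|k|^2},
\qquad
D_L(f,f)=\iint_{\Gamma_L\times\Gamma_L}G_L(x-y)f(x)f(y)\,\rd x\,\rd y.
\]
In the whole space, we set $D_\infty(f,f)=4\pi\int_{\R^3}|\widehat f(k)|^2|k|^{-2}\,\rd k$, with the unitary Fourier transform.

The nuclei of the perfect crystal have a real density $\mu_\per\in L^2_\per$. The periodic rHF problem has a unique ground state $\gamma_0$ (see~\cite{CLL} and~\cite[Theorem 1]{CDL}). Its density $\rho_{\gamma_0}$ is in $L^2_\per$, and
\begin{equation}\label{eq:sc}
\gamma_0=\mathds 1(H_0\le\varepsilon_F),\qquad H_0=-\tfrac12\Delta+V_0,\qquad V_0=(\rho_{\gamma_0}-\mu_\per)*_\Gamma G_1 .
\end{equation}
In particular $V_0\in H^2_\per$ is bounded. We consider insulators:
\[
\boxed{\text{\textbf{(A1)} The Fermi level $\varepsilon_F$ does not belong to the spectrum of $H_0$.}}
\]

\subsection{The energy of a local defect}

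We fix $L^\supp\in\N^*$, and let $\cN$ be the set of real functions $\nu\in L^2(\R^3)$ that vanish outside $L^\supp\Gamma$. The positive constants $c$, $C$ and $\alpha$ may change from line to line, and depend only on the perfect crystal and on $L^\supp$.

For an operator $Q$ on $L^2(\R^3)$, let $Q^{--}=\gamma_0Q\gamma_0$ and $Q^{++}=(1-\gamma_0)Q(1-\gamma_0)$. The set $\cK$ consists of the self-adjoint operators $Q$ such that
\[
0\le\gamma_0+Q\le1,\qquad (1-\Delta)^{1/2}Q\in\fS_2,\qquad (1-\Delta)^{1/2}Q^{\pm\pm}(1-\Delta)^{1/2}\in\fS_1 .
\]
According to~\cite[Proposition 1]{CDL}, each $Q\in\cK$ has a density $\rho_Q\in L^2(\R^3)$ with finite Coulomb energy, defined by
\begin{equation}\label{eq:density}
\forall V\in C_c^\infty(\R^3),\qquad \int V\rho_Q=\Tr\left((QV)^{++}+(QV)^{--}\right).
\end{equation}
The energy of the defect $\nu\in\cN$ is
\[
J_\nu=\inf_{Q\in\cK}\left\{\Tr\left(|H_0-\varepsilon_F|(Q^{++}-Q^{--})\right)+\frac12D_\infty(\rho_Q-\nu,\rho_Q-\nu)\right\}-\int V_0\nu .
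\]
Here and below, traces that involve an unbounded operator are understood in the sense of quadratic forms.

\subsection{The supercell energy of a local defect}

For $L\ge L^\supp$, we regard $\nu$ as a function on the torus $\Gamma_L$. Let $\cP^L$ be the set of operators $0\le\gamma\le1$ on $L^2(\Gamma_L)$ with $\Tr((1-\Delta)\gamma)<\infty$. We set
\[
I_\mu^L=\inf_{\gamma\in\cP^L}\left\{\Tr\left(\left(-\tfrac12\Delta-\varepsilon_F\right)\gamma\right)+\frac12D_L(\rho_\gamma-\mu,\rho_\gamma-\mu)\right\},
\qquad
J_\nu^L=I^L_{\mu_\per+\nu}-I^L_{\mu_\per}.
\]

\subsection{Main result}

\begin{theorem}[Convergence rate of the defect energy]\label{th:main}
Under Assumption \textbf{(A1)}, there are $C,\alpha>0$ such that, for all $\nu\in\cN$ and all $L\ge L^\supp$,
\begin{equation}\label{eq:main}
\left|J_\nu-J_\nu^L-\frac1L\,\frac{2\pi\fa q^2}{|\Gamma|}\right|
\le C\left(\|\nu\|^3+\frac{\|\nu\|^2}{L^3}+\|\nu\|\re^{-\alpha L}\right).
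\end{equation}
In this formula $q=\int\nu$,
\begin{equation}\label{eq:a}
\fa=\sum_{k\in\RLat}\fint_\BZ\left(\frac1{(k+p)^TM(k+p)}-\frac{\mathds 1(k\ne0)}{k^TMk}\right)\rd p,
\end{equation}
and $M$ is the macroscopic dielectric matrix of the crystal (Definition~\ref{def:M}).
\end{theorem}

Up to the sign discussed in Remark~\ref{rem:sign}, this is~\cite[Theorem 2.5]{GL}. That theorem also requires $\|\nu\|$ to be small and $L$ to be large. Our proof needs neither condition, although~\eqref{eq:main} is informative only in that regime. For cubic crystals, we recover the value of $\fa$ given in~\cite[Proposition 2.8]{GL} (see Section~\ref{sec:proof:cubic} for the proof).

\begin{proposition}\label{prop:cubic}
Suppose that $\Lat=a\Z^3$, and that $\mu_\per$ is invariant under the cyclic permutation of the coordinates and under $x_1\mapsto-x_1$. Then $M$ is a scalar $\epsilon\ge1$, and
\[
\frac{2\pi\fa}{|\Gamma|}=-\frac{\fm}{2\epsilon},\qquad\text{where}\quad \fm=\lim_{x\to0}\left(G_1(x)-\frac1{|x|}\right).
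\]
\end{proposition}

\begin{remark}[The sign of the correction]\label{rem:sign}
In the arXiv version of~\cite{GL}, to which our numbering refers, the $L^{-1}$ term is printed with the opposite sign. The minus sign in Lemma 3.9 of that article is lost on the way to Lemma 3.13, where the quadratic part of the non-negative quantity $J_\nu+\int V_0\nu$ becomes negative. The two statements cannot both hold if $\fa\ne0$. Indeed, for $\nu=L^{-2}\widetilde\nu$ with $\int\widetilde\nu\ne0$, the correction is of order $L^{-5}$ while the remainder is $O(L^{-6})$. Since the Madelung constant is $\fm\approx-2.837/a$, our formula gives $J^L_\nu\approx J_\nu-2.837\,q^2/(2\epsilon aL)$ for a cubic crystal, in agreement with~\cite{LG,MP}.
\end{remark}

\section{The linear and quadratic parts of the defect energy}\label{sec:expansion}

\subsection{A common setting for the two models}

From now on $L\in\N^*\cup\{\infty\}$, with $L\ge L^\supp$ and $\Gamma_\infty=\R^3$. On $L^2(\Gamma_L)$, we consider
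\[
H=-\tfrac12\Delta+V_0-\varepsilon_F,\qquad P=\mathds 1(H<0),\qquad S=1-2P .
\]
The potential is that of~\eqref{eq:sc} for every $L$. By Bloch theory (Section~\ref{sec:transform}), the spectrum of $H$ is contained in that of $H_0-\varepsilon_F$, so that $|H|\ge c$. Since $H\le|H|\le H+C$ and $V_0$ is bounded, we get
\begin{equation}\label{eq:coercive}
c(1-\Delta)\le|H|\le C(1-\Delta).
\end{equation}

We decompose a bounded self-adjoint operator as $Q=A+B$, where the off-diagonal part $A$ anticommutes with $S$ and the diagonal part $B$ commutes with $S$. The condition $0\le P+Q\le1$ means that $(P+Q)^2\le P+Q$, that is
\begin{equation}\label{eq:constraint}
Q^2\le SB .
\end{equation}
Let $\cK^L$ be the set of those $Q$ that satisfy~\eqref{eq:constraint} and $T(Q):=\Tr(|H|^{1/2}SB|H|^{1/2})<\infty$. By~\eqref{eq:coercive}, we have $\cK^\infty=\cK$. Let $\cA$ be the real Hilbert space of the self-adjoint off-diagonal operators for which $\|A\|_\cA:=\||H|^{1/2}A\|_{\fS_2}$ is finite. Averaging~\eqref{eq:constraint} with its conjugate by $S$ gives $A^2+B^2\le SB$. Hence
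\begin{equation}\label{eq:kinetic}
\forall Q\in\cK^L,\qquad \|A\|_\cA^2\le T(Q).
\end{equation}

We call \emph{test function} a real $V\in C_c^\infty(\Gamma_L)$, with zero mean if $L<\infty$. Let $\cC'$ be the completion of the test functions for the norm $\|V\|_{\cC'}^2=\frac1{4\pi}\int|\nabla V|^2$. For a density $\sigma$, we denote by $\|\sigma\|_\cC$ the norm of the linear form $V\mapsto\int V\sigma$ on $\cC'$, so that $\|\sigma\|_\cC^2=D_L(\sigma,\sigma)$. By scaling, the Sobolev inequality $\|V\|_{L^6}\le C\|V\|_{\cC'}$ holds uniformly in $L$. It implies that $\|\nu\|_\cC\le C\|\nu\|$ for $\nu\in\cN$.

By~\eqref{eq:density}, or by the usual definition of the density if $L<\infty$, we have $\rho_Q=\rho_A+\rho_B$ with
\begin{equation}\label{eq:rhoAB}
\int V\rho_A=\Tr\big(A\,[PV(1-P)+(1-P)VP]\big),\qquad \int V\rho_B=\Tr(BV)
\end{equation}
for all test functions $V$. As $P$ is locally trace class, $VP$ is in $\fS_2$, and the first formula defines $\rho_A$ for every $A\in\cA$. The only estimates that we need in this section are the following ones.

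\begin{lemma}\label{lem:densities}
Uniformly in $L$,
\begin{itemize}
\item[i)] $\|\rho_A\|_\cC\le C\|A\|_\cA$ for all $A\in\cA$;
\item[ii)] $\|\rho_B\|_\cC\le C\,T(Q)$ for all $Q=A+B\in\cK^L$;
\item[iii)] for $L<\infty$, the density $\delta_L:=\rho_{\gamma_0}-\rho_P$ satisfies $\|\delta_L\|_\cC\le C\re^{-\alpha L}$.
\end{itemize}
\end{lemma}

Point i) is obtained in Section~\ref{sec:response}, and the other two in Section~\ref{sec:proof:densities}. We now set
\[
\Phi^L(\sigma)=\inf_{Q\in\cK^L}\left\{T(Q)+\frac12\|\rho_Q-\sigma\|_\cC^2\right\},
\qquad\text{so that}\qquad
J_\nu=\Phi^\infty(\nu)-\int V_0\nu .
\]
The choice $Q=0$ shows that $0\le\Phi^L(\sigma)\le\frac12\|\sigma\|_\cC^2$.

\subsection{The linear part}

\begin{lemma}\label{lem:linear}
For $L<\infty$ and $\nu\in\cN$, we have
$\left|J_\nu^L+\int V_0\nu-\Phi^L(\nu)\right|\le C\|\nu\|\re^{-\alpha L}$.
\end{lemma}

\begin{proof}
The projector $P$ has finite rank. Together with~\eqref{eq:coercive}, this shows that $\cP^L=P+\cK^L$, and that $\Tr(HQ)=T(Q)$ on $\cK^L$. We split the total charge of $\gamma=P+Q$ as
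\[
\rho_\gamma-\mu_\per-\nu=(\rho_{\gamma_0}-\mu_\per)+(\rho_Q-\nu-\delta_L).
\]
The first term is $\Lat$-periodic, so its convolution with $G_L$ is $V_0$. Expanding the Coulomb energy, we find that $I^L_{\mu_\per+\nu}$ equals $\Phi^L(\nu+\delta_L)-\int V_0\nu$ plus a number independent of $\nu$. Therefore
\[
J_\nu^L+\int V_0\nu=\Phi^L(\nu+\delta_L)-\Phi^L(\delta_L).
\]
The function $\sqrt{2\Phi^L(\sigma)}=\inf_Q(2T(Q)+\|\rho_Q-\sigma\|_\cC^2)^{1/2}$ is an infimum of $1$-Lipschitz functions of $\sigma$, hence is $1$-Lipschitz. If $\|\tau\|_\cC\le\|\sigma\|_\cC$, it follows that
\[
\left|\Phi^L(\sigma+\tau)-\Phi^L(\sigma)-\Phi^L(\tau)\right|
\le\frac12\|\tau\|_\cC\left(2\|\sigma\|_\cC+\|\tau\|_\cC\right)+\frac12\|\tau\|_\cC^2
\le2\|\sigma\|_\cC\|\tau\|_\cC .
\]
The two ends of this inequality are symmetric in $(\sigma,\tau)$, so it holds for all $\sigma$ and $\tau$. We take $\sigma=\nu$ and $\tau=\delta_L$, and apply Lemma~\ref{lem:densities}~iii).
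\end{proof}

\subsection{The quadratic part}

By Lemma~\ref{lem:densities}~i) and the Riesz theorem, there is a bounded linear map $V\mapsto A_V$ from $\cC'$ to $\cA$ such that
\begin{equation}\label{eq:AV}
\forall A\in\cA,\qquad 2\bra A_V,A\ket_\cA=\int V\rho_A .
\end{equation}
The operator $A_V$ is the linear response of the electrons to the potential $-V$. We define the quadratic energy of the defect by
\begin{equation}\label{eq:E}
E_\nu^L=\max_{V\in\cC'}\left\{\int V\nu-\frac12\|V\|_{\cC'}^2-\|A_V\|_\cA^2\right\}.
\end{equation}
The maximum is attained, again by the Riesz theorem. The next lemma replaces the perturbation theory of~\cite{GL}.

\begin{lemma}\label{lem:quadratic}
For all $L\le\infty$ and $\nu\in\cN$, we have $\left|\Phi^L(\nu)-E_\nu^L\right|\le C\|\nu\|_\cC^3$.
\end{lemma}

\begin{proof}
Let $\eta=\|\nu\|_\cC$. The maximizer $V$ of~\eqref{eq:E} satisfies $\int W(\nu-\rho_{A_V})=\bra V,W\ket_{\cC'}$ for all $W\in\cC'$. This equation and its special case $W=V$ give
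\begin{equation}\label{eq:EL}
\|\nu-\rho_{A_V}\|_\cC=\|V\|_{\cC'}\le\eta,
\qquad
E_\nu^L=\|A_V\|_\cA^2+\frac12\|V\|_{\cC'}^2=\frac12\int V\nu\le\frac{\eta^2}2 .
\end{equation}

\emph{Lower bound.} Since $\Phi^L(\nu)\le\eta^2/2$, it is enough to consider $Q=A+B\in\cK^L$ with $T(Q)\le\eta^2/2$. We use~\eqref{eq:kinetic}, the inequality $\frac12\|\sigma\|_\cC^2\ge\int V\sigma-\frac12\|V\|_{\cC'}^2$, then~\eqref{eq:AV} and Lemma~\ref{lem:densities}~ii):
\begin{align*}
T(Q)+\frac12\|\nu-\rho_Q\|_\cC^2
&\ge\|A\|_\cA^2+\int V(\nu-\rho_A-\rho_B)-\frac12\|V\|_{\cC'}^2\\
&=E_\nu^L+\|A-A_V\|_\cA^2-\int V\rho_B\ \ge\ E_\nu^L-C\eta^3 .
\end{align*}

\emph{Upper bound.} Let $A=A_V$ and $\theta=4\|A\|^2$. We have $\theta\le C\|A\|_\cA^2\le C\eta^2$. Since $\Phi^L(\nu)-E_\nu^L\le\eta^2/2$, there is nothing to prove when $\eta$ exceeds a fixed constant, and we may assume that $\eta\le1$ and $\theta\le1$. Our trial state is
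\[
Q=A+B,\qquad B=(1+\theta)SA^2 .
\]
The operator $B$ is self-adjoint, commutes with $S$ and anticommutes with $A$. Thus
\[
Q^2=A^2+(1+\theta)^2A^4\le\left(1+4\|A\|^2\right)A^2=SB .
\]
So $Q\in\cK^L$, with $T(Q)=(1+\theta)\|A\|_\cA^2\le\eta^2$. By Lemma~\ref{lem:densities}~ii) and~\eqref{eq:EL},
\[
\Phi^L(\nu)\le(1+\theta)\|A\|_\cA^2+\frac12\left(\|V\|_{\cC'}+C\eta^2\right)^2\le E_\nu^L+C\eta^3 .\qedhere
\]
\end{proof}

\section{Bloch decomposition of the quadratic part}\label{sec:Bloch}

\subsection{The Bloch transform}\label{sec:transform}

We fix our notation for standard facts, which can be found in~\cite[Section XIII.16]{RS}. Let $\rd_Lp$ be the uniform probability measure on the grid $\Lambda_L=L^{-1}\RLat\cap\BZ$ if $L<\infty$, and on $\BZ$ if $L=\infty$. The Bloch transform
\[
f_p(x)=\sum_{R\in\Lat\cap\Gamma_L}\re^{-\ri p\cdot(x+R)}f(x+R)
\]
is unitary from $L^2(\Gamma_L)$ onto $L^2(\BZ,\rd_Lp;L^2_\per)$. For $k\in\RLat$, we have $f_{p+k}=U_kf_p$, where $U_k$ is the multiplication by $\re^{-\ri k\cdot x}$. Moreover
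\[
(-\ri\nabla f)_p=(-\ri\nabla+p)f_p,\qquad (Vf)_{p'}=\int V_{p'-p}f_p\,\rd_Lp,\qquad (Hf)_p=H(p)f_p,
\]
where $H(p)=\frac12(-\ri\nabla+p)^2+V_0-\varepsilon_F$, with domain $H^2_\per$, does not depend on $L$. The spectrum of $H_0-\varepsilon_F$ is the union of the spectra of the $H(p)$, $p\in\R^3$. We denote by $\varepsilon_{n,p}$ the eigenvalues of $H(p)$, and by $(u_{n,p})_n$ an orthonormal basis of eigenvectors, measurable in $p$ and such that $u_{n,p+k}=U_ku_{n,p}$.

In the coordinates $\bra u_{n,p},f_p\ket$, the operator $H$ is diagonal, and Hilbert-Schmidt operators are those with a square integrable kernel. We write $A_{mn}=A_{mn}(p,\xi)$ for the kernel of $A$ between $(m,p+\xi)$ and $(n,p)$. The kernel of the multiplication by $V$ is
\[
V_{mn}=\bra u_{m,p+\xi},V_\xi\,u_{n,p}\ket .
\]

\subsection{Bloch transform of the linear response}\label{sec:response}

Let $\sum'$ denote the sum over the pairs $(m,n)$ for which $\varepsilon_{m,p+\xi}$ and $\varepsilon_{n,p}$ have opposite signs. For such a pair, we set $\omega_{mn}=|\varepsilon_{m,p+\xi}-\varepsilon_{n,p}|=|\varepsilon_{m,p+\xi}|+|\varepsilon_{n,p}|$. We introduce the quadratic form
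\begin{equation}\label{eq:kappa}
\bra v,\kappa(p,\xi)v\ket=\sump_{m,n}\frac{|\bra u_{m,p+\xi},v\,u_{n,p}\ket|^2}{\omega_{mn}},\qquad v\in L^2_\per .
\end{equation}
The following lemma only involves the operators $H(p)$. Its proof is given in Section~\ref{sec:proof:kappa}.

\begin{lemma}\label{lem:kappa}
Formula~\eqref{eq:kappa} defines a bounded non-negative operator $\kappa(p,\xi)$ on $L^2_\per$, which is a smooth function of $(p,\xi)\in\R^6$. For $p,\xi\in\BZ$ and $L<\infty$,
\begin{gather}
\bra v,\kappa(p,\xi)v\ket\le C\|(-\ri\nabla+\xi)v\|^2,\label{eq:kappaBound}\\
\left\|\int\kappa(p,\xi)\,\rd_Lp-\int\kappa(p,\xi)\,\rd_\infty p\right\|\le C\re^{-\alpha L}.\label{eq:kappaExp}
\end{gather}
\end{lemma}

Let $V$ be a test function and $A\in\cA$. From $2\|A\|_\cA^2=\||H|^{1/2}A\|_{\fS_2}^2+\|A|H|^{1/2}\|_{\fS_2}^2$ and from~\eqref{eq:rhoAB}, we get
\[
2\|A\|_\cA^2=\iint\sump_{m,n}\omega_{mn}|A_{mn}|^2\,\rd_Lp\,\rd_L\xi,
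\qquad
\int V\rho_A=\iint\sump_{m,n}\overline{V_{mn}}\,A_{mn}\,\rd_Lp\,\rd_L\xi .
\]
Equation~\eqref{eq:AV} is therefore solved explicitly by the self-adjoint off-diagonal operator $A_V$ with kernel $V_{mn}/\omega_{mn}$. This operator belongs to $\cA$, because~\eqref{eq:kappaBound} gives
\[
2\|A_V\|_\cA^2=\iint\bra V_\xi,\kappa(p,\xi)V_\xi\ket\,\rd_Lp\,\rd_L\xi\le C\|V\|_{\cC'}^2 .
\]
With the Cauchy-Schwarz inequality, this proves Lemma~\ref{lem:densities}~i). It also shows that
\begin{equation}\label{eq:form}
\|V\|_{\cC'}^2+2\|A_V\|_\cA^2=\int\bra V_\xi,K_L(\xi)V_\xi\ket\,\rd_L\xi,
\qquad
K_L(\xi):=\frac{(-\ri\nabla+\xi)^2}{4\pi}+\int\kappa(p,\xi)\,\rd_Lp .
\end{equation}
This identity extends by density to all $V\in\cC'\cap H^1(\Gamma_L)$.

Let $e_0=|\Gamma|^{-1/2}$ be the normalized constant function. Since $\kappa\ge0$, and since $|\xi+k|\ge c$ for $\xi\in\BZ$ and $k\in\RLat\setminus\{0\}$, we have in the sense of forms
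\begin{equation}\label{eq:Klower}
\forall\xi\in\BZ,\qquad K_L(\xi)\ge c|\xi|^2\ \text{ on }L^2_\per,\qquad K_L(\xi)\ge c\ \text{ on }e_0^\perp .
\end{equation}
We write $K=K_\infty$. This is a smooth family of bounded operators from $H^2_\per$ to $L^2_\per$, and~\eqref{eq:kappa} shows that $K(\xi+k)=U_kK(\xi)U_k^*$ for $k\in\RLat$.

\subsection{The quadratic part as a Riemann sum}

Let $\nu_\xi$ be the whole space Bloch transform of $\nu\in\cN$. It coincides with the supercell Bloch transform for $\xi\in\Lambda_L$. As $\nu$ has a fixed compact support, $\xi\mapsto\nu_\xi\in L^2_\per$ is smooth, and each of its derivatives is $O(\|\nu\|)$. The function
\[
F(\xi)=\bra\nu_\xi,K(\xi)^{-1}\nu_\xi\ket
\]
is thus $\RLat$-periodic and smooth outside $\RLat$. On compact subsets of $\R^3\setminus\RLat$, each of its derivatives is $O(\|\nu\|^2)$.

\begin{lemma}\label{lem:sum}
For $\nu\in\cN$ and $L<\infty$,
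\[
E_\nu^\infty=\frac12\fint_\BZ F
\qquad\text{and}\qquad
\Bigg|E_\nu^L-\frac1{2L^3}\sum_{\xi\in\Lambda_L\setminus\{0\}}F(\xi)\Bigg|\le C\frac{\|\nu\|^2}{L^3}.
\]
\end{lemma}

\begin{proof}
The integral in~\eqref{eq:form} is a Hermitian form in $V$. It is invariant under $V\mapsto\overline V$, since this operation conjugates the kernel of $V$ and exchanges its two arguments. Its value at $V_1+\ri V_2$ is therefore the sum of its values at the real functions $V_1$ and $V_2$. Hence, for $L\le\infty$,
\[
E_\nu^L=\sup_V\int\left(\mathrm{Re}\,\bra\nu_\xi,V_\xi\ket-\frac12\bra V_\xi,K_L(\xi)V_\xi\ket\right)\rd_L\xi,
\]
where $V$ runs over the \emph{complex} functions in $H^1(\Gamma_L)$, with zero mean if $L<\infty$. For $\xi\ne0$, the integrand is maximal at $V_\xi=K_L(\xi)^{-1}\nu_\xi$, where it equals $\frac12\bra\nu_\xi,K_L(\xi)^{-1}\nu_\xi\ket$.

If $L=\infty$, we take $V_\xi=\mathds 1(|\xi|>t)K(\xi)^{-1}\nu_\xi$ on $\BZ$ and let $t\to0$, which gives the first formula. If $L<\infty$, we maximize each fiber separately. At $\xi=0$ the fiber is constrained to lie in $e_0^\perp$, so it contributes a number in $[0,C\|\nu\|^2L^{-3}]$ by~\eqref{eq:Klower}. At the other points of $\Lambda_L$ we have $|\xi|\ge c/L$. The resolvent identity, \eqref{eq:kappaExp} and~\eqref{eq:Klower} then give $\|K_L(\xi)^{-1}-K(\xi)^{-1}\|\le CL^4\re^{-\alpha L}\le CL^{-3}$.
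\end{proof}

\subsection{The singularity and the macroscopic dielectric matrix}

We invert $K(\xi)$ by a Schur complement, for $\xi$ in a closed ball $\Omega$ centered at $0$ and interior to $\BZ$. By~\eqref{eq:Klower}, the compression of $K(\xi)$ to $e_0^\perp$ has an inverse $Z(\xi)$, which is smooth on $\Omega$. We extend it by $Z(\xi)e_0=0$, and define the smooth functions
\[
\phi_\xi=e_0-Z(\xi)K(\xi)e_0,\qquad s(\xi)=4\pi\bra\phi_\xi,K(\xi)\phi_\xi\ket .
\]
By construction $K(\xi)\phi_\xi$ is a multiple of $e_0$, and $\bra\phi_\xi,e_0\ket=1$. Hence $K(\xi)\phi_\xi=\frac{s(\xi)}{4\pi}e_0$, and $\phi_\xi$ minimizes the form of $K(\xi)$ on $e_0+e_0^\perp$. Using $\kappa\ge0$ and~\eqref{eq:kappaBound}, we deduce that
\begin{equation}\label{eq:s}
|\xi|^2\le s(\xi)\le4\pi\bra e_0,K(\xi)e_0\ket\le C|\xi|^2 .
\end{equation}
In particular $K(0)e_0=0$ and $\phi_0=e_0$. For $f\in L^2_\per$, we have $K(\xi)Z(\xi)f=f-\bra\phi_\xi,f\ket e_0$, as one checks by projecting on $e_0^\perp$ and on $e_0$. Consequently, for $\xi\in\Omega\setminus\{0\}$,
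\begin{equation}\label{eq:Schur}
K(\xi)^{-1}=Z(\xi)+\frac{4\pi}{s(\xi)}|\phi_\xi\ket\bra\phi_\xi| .
\end{equation}

\begin{definition}[Macroscopic dielectric matrix]\label{def:M}
We denote by $M\ge1$ the real symmetric matrix such that $s(\xi)=\xi^TM\xi+O(|\xi|^3)$. It exists by~\eqref{eq:s} and Taylor's formula.
\end{definition}

\begin{remark}
This is the matrix of Adler and Wiser~\cite{Ad,Wi,CL}. Indeed, by~\eqref{eq:contour} below, $-\int\kappa(p,\xi)\,\rd_\infty p$ is the Bloch fiber of the irreducible polarizability. The dielectric operator, written $1+\cL_\xi$ in~\cite{GL}, is therefore $4\pi|-\ri\nabla+\xi|^{-1}K(\xi)|-\ri\nabla+\xi|^{-1}$. For a unit vector $\omega\in\R^3$, formula~\eqref{eq:Schur} gives
\[
\bra e_0,(1+\cL_{t\omega})^{-1}e_0\ket=\frac{t^2}{s(t\omega)}\ \xrightarrow[t\to0]{}\ \frac1{\omega^TM\omega}.
\]
The matrix of~\cite[Definition 4.11]{GL} is constructed so as to satisfy the same relation. The two matrices thus have the same quadratic form on $\R^3$, and give the same constant $\fa$.
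\end{remark}

\subsection{End of the proof of Theorem~\ref{th:main}}

By~\eqref{eq:Schur}, we have $F=g/s$ on $\Omega\setminus\{0\}$, where
\[
g(\xi)=4\pi|\bra\phi_\xi,\nu_\xi\ket|^2+s(\xi)\bra\nu_\xi,Z(\xi)\nu_\xi\ket .
\]
This function is smooth, with $\|g\|_{C^6(\Omega)}\le C\|\nu\|^2$ and $g(0)=4\pi|\bra e_0,\nu_0\ket|^2=4\pi q^2/|\Gamma|$. Lemma~\ref{lem:sum} and Lemma~\ref{lem:singular} yield
\[
E_\nu^\infty-E_\nu^L=\frac{\fa\,g(0)}{2L}+O\left(\frac{\|\nu\|^2}{L^3}\right)=\frac1L\,\frac{2\pi\fa q^2}{|\Gamma|}+O\left(\frac{\|\nu\|^2}{L^3}\right).
\]
Finally, Lemmas~\ref{lem:linear} and~\ref{lem:quadratic} show that $J_\nu-J_\nu^L=E_\nu^\infty-E_\nu^L+O(\|\nu\|^3+\|\nu\|\re^{-\alpha L})$. This proves~\eqref{eq:main}.\qed

\section{Proofs of the remaining results}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:kappa}}\label{sec:proof:kappa}

Let $\sC$ be the positively oriented circle with diameter $[-\Sigma,0]$, where $\Sigma>\|V_0-\varepsilon_F\|_{L^\infty}$. For $\lambda\in\sC$, the operator $\lambda-H(p):H^2_\per\to L^2_\per$ is a polynomial in $p$, and it is invertible for real $p$ by \textbf{(A1)}. By compactness, and since $H(p+k)=U_kH(p)U_k^*$, its inverse is holomorphic in $p$ in a neighbourhood of a closed strip $|\mathrm{Im}\,p|\le b$, with $b>0$ independent of $\lambda$. A computation in the Fourier basis gives
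\[
\|v(1-\Delta)^{-1}\|_{\fS_2}^2=\frac{\|v\|^2}{|\Gamma|}\sum_{k\in\RLat}\frac1{(1+|k|^2)^2}
\]
for the multiplication by $v\in L^2_\per$. So $p\mapsto v(\lambda-H(p))^{-1}$ is holomorphic with values in $\fS_2$, and
\begin{equation}\label{eq:HS}
\|v(\lambda-H(p))^{-1}\|_{\fS_2}\le C\|v\|
\end{equation}
for $\lambda\in\sC$ and $p$ in any fixed bounded part of the strip.

For real $x,y\notin\sC$, the integral $\frac1{2\ri\pi}\oint_\sC\frac{\rd\lambda}{(\lambda-x)(\lambda-y)}$ equals $-|x-y|^{-1}$ if $x<y$ are separated by $\sC$ with $x$ inside, and it vanishes if $x$ and $y$ are on the same side of $\sC$. Expanding the trace in the two bases of eigenvectors, which is allowed by~\eqref{eq:HS}, we obtain
\begin{equation}\label{eq:contour}
\bra v,\kappa(p,\xi)v\ket=\frac{-1}{2\ri\pi}\oint_\sC\Tr\left(\overline v\,\frac1{\lambda-H(p+\xi)}\,v\,\frac1{\lambda-H(p)}\right)\rd\lambda .
\end{equation}
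By~\eqref{eq:HS} and polarization, $\kappa(p,\xi)$ is a bounded operator, and is holomorphic as long as $p$ and $p+\xi$ stay in the strip. It is $\RLat$-periodic in $p$, because $U_k$ commutes with $v$. Estimate~\eqref{eq:kappaExp} then follows from Lemma~\ref{lem:analytic}.

The smooth non-negative function $\bra e_0,\kappa(p,\xi)e_0\ket$ vanishes at $\xi=0$, by orthogonality of the $u_{n,p}$. It is thus bounded by $C|\xi|^2$ for $p,\xi\in\BZ$. Writing $v=ze_0+w$ with $w\perp e_0$, and using $\kappa\ge0$, we get
\[
\bra v,\kappa v\ket\le2|z|^2\bra e_0,\kappa e_0\ket+2\bra w,\kappa w\ket\le C\left(|z|^2|\xi|^2+\|w\|^2\right)\le C\|(-\ri\nabla+\xi)v\|^2,
\]
which is~\eqref{eq:kappaBound}.\qed

\subsection{Proof of Lemma~\ref{lem:densities}}\label{sec:proof:densities}

Point i) was deduced from Lemma~\ref{lem:kappa} in Section~\ref{sec:response}. For ii), we sum the Sobolev inequality over the unit cells, and find that $\|u\|_{L^{12/5}(\Gamma_L)}\le C\|u\|_{H^1(\Gamma_L)}$ uniformly in $L$. For a test function $V$, H\"older's inequality and~\eqref{eq:coercive} give
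\[
\int|V||u|^2\le\|V\|_{L^6}\|u\|_{L^{12/5}}^2\le C\|V\|_{\cC'}\,\big\||H|^{1/2}u\big\|^2 .
\]
The trace norm of $|H|^{1/2}B|H|^{1/2}$ is $T(Q)$, since $SB\ge0$. Hence $|\Tr(BV)|\le C\|V\|_{\cC'}T(Q)$.

For iii), let $P(p)=\frac1{2\ri\pi}\oint_\sC(\lambda-H(p))^{-1}\rd\lambda$. For real $p$, this is the Bloch fiber of both $P$ and $\gamma_0$. Thus $\delta_L$ is $\Lat$-periodic and, for $v\in L^2_\per$,
\[
\int_\Gamma v\,\delta_L=\int f\,\rd_\infty p-\int f\,\rd_Lp,\qquad\text{with}\quad f(p)=\Tr\big(vP(p)\,P(p)\big).
\]
By~\eqref{eq:HS}, applied to $v$ and to the function $1$, the periodic function $f$ is holomorphic and bounded by $C\|v\|$ in the strip. Lemma~\ref{lem:analytic} gives $\|\delta_L\|_{L^2_\per}\le C\re^{-\alpha L}$. Since $\|\delta_L\|_\cC^2=L^3D_1(\delta_L,\delta_L)\le CL^3\|\delta_L\|_{L^2_\per}^2$, the claim follows with a smaller $\alpha$.\qed

\subsection{Proof of Proposition~\ref{prop:cubic}}\label{sec:proof:cubic}

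Let $O$ be one of the two symmetries. As $\gamma_0$ is unique, $V_0$ is invariant under $O$. The unitary map $v\mapsto v(O^{-1}\cdot)$ then fixes $e_0$ and conjugates $K(\xi)$ to $K(O\xi)$, so that $s(O\xi)=s(\xi)$ and $O^TMO=M$. These two relations force $M$ to be a scalar $\epsilon\ge1$. Hence $\fa=\fa_1/\epsilon$, where $\fa_1$ is the sum~\eqref{eq:a} for the identity matrix.

To compute $\fa_1$, we fix $\nu\in\cN$ with $q=1$. The computation of Section~\ref{sec:Bloch}, with $\kappa$ replaced by $0$, reads
\[
D_\infty(\nu,\nu)-D_L(\nu,\nu)=\frac{4\pi\fa_1}{|\Gamma|L}+O(L^{-3}).
\]
On the other hand, $G_L(x)=L^{-1}G_1(x/L)=|x|^{-1}+\fm/L+o(1/L)$ uniformly on bounded sets, so the left-hand side is $-\fm/L+o(1/L)$. Therefore $4\pi\fa_1/|\Gamma|=-\fm$.\qed

\appendix

\section{Two results on Riemann sums}

We begin with a classical fact, which is also at the root of~\cite{GL1}.

\begin{lemma}\label{lem:analytic}
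For every $b>0$, there are $C,\alpha>0$ with the following property. If $f$ is $\RLat$-periodic and holomorphic near the strip $|\mathrm{Im}\,p|\le b$, with values in a Banach space, then
\[
\left\|\int f\,\rd_Lp-\int f\,\rd_\infty p\right\|\le C\re^{-\alpha L}\sup_{|\mathrm{Im}\,p|\le b}\|f(p)\| .
\]
\end{lemma}

\begin{proof}
Write $f(p)=\sum_{R\in\Lat}c_R\,\re^{\ri R\cdot p}$. Shifting the domain of integration in the formula for $c_R$ gives $\|c_R\|\le\re^{-b|R|}\sup\|f\|$. The difference to be estimated is $\sum_{R\in\Lat\setminus\{0\}}c_{LR}$.
\end{proof}

We now turn to singular integrands.

\begin{lemma}\label{lem:singular}
Let $\Omega$ be a closed ball centered at $0$ and interior to $\BZ$. Let $s\in C^\infty(\Omega)$ satisfy $s(\xi)\ge|\xi|^2$ and $s(\xi)=\xi^TM\xi+O(|\xi|^3)$. Then the series~\eqref{eq:a} converges absolutely. Moreover, if $F$ is $\RLat$-periodic, smooth outside $\RLat$, and equal to $g/s$ on $\Omega\setminus\{0\}$ with $g\in C^\infty(\Omega)$, then for all $L\in\N^*$,
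\[
\Bigg|\fint_\BZ F-\frac1{L^3}\sum_{\xi\in\Lambda_L\setminus\{0\}}F(\xi)-\frac{\fa\,g(0)}L\Bigg|
\le\frac C{L^3}\left(\|g\|_{C^6(\Omega)}+\|F\|_{C^4(\BZ\setminus\Omega)}\right),
\]
where $C$ depends only on the lattice, on $\Omega$ and on $s$.
\end{lemma}

\begin{proof}
By homogeneity, we may assume that the sum of the two norms is $1$.

\medskip
\emph{Step 1: subtraction of the leading term.} For a function $u$ on $\R^3\setminus\{0\}$, we set
\[
\Err_L(u)=\frac1{L^3}\sum_{k\in\RLat}\left(\fint_\BZ u\Big(\frac{k+p}L\Big)\rd p-\mathds 1(k\ne0)\,u\Big(\frac kL\Big)\right).
\]
If $u$ is integrable with compact support, this is $|\BZ|^{-1}\int_{\R^3}u-L^{-3}\sum_{k\ne0}u(k/L)$. If $|\nabla^2u(\xi)|\le C|\xi|^{-4}$, then Taylor's formula and $\int_\BZ p\,\rd p=0$ show that the term of index $k\ne0$ is $O(|k|^{-4})$ for fixed $L$. In particular the series~\eqref{eq:a} converges absolutely, and by scaling
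\[
\Err_L(f_0)=\frac{\fa\,g(0)}L\qquad\text{for}\qquad f_0(\xi)=\frac{g(0)}{\xi^TM\xi}.
\]
Let $\psi$ be the convolution of $\mathds 1_\BZ$ with an even mollifier of small support. Its $\RLat$-translates sum to $1$, it equals $1$ on $\Omega$, and it vanishes on $\Omega+k$ for $k\in\RLat\setminus\{0\}$. The difference between the integral and the Riemann sum of $F$ is then $\Err_L(\psi F)$. This number does not change if $\psi F$ is replaced by its even part. It remains to prove that $|\Err_L(r)|\le CL^{-3}$, where
\[
r(\xi)=\psi(\xi)\,\frac{F(\xi)+F(-\xi)}2-f_0(\xi).
\]

\emph{Step 2: bounds on $r$.} We claim that, for all multi-indices $|\beta|\le4$,
\begin{equation}\label{eq:symbol}
|\partial^\beta r(\xi)|\le C|\xi|^{-|\beta|}(1+|\xi|)^{-2}.
\end{equation}
This is clear away from $0$. For small $|t|$ and $\frac12\le|\omega|\le2$, the function $t^{-2}s(t\omega)$ is at least $\frac14$, and by Taylor's formula it extends smoothly to $t=0$ with the value $\omega^TM\omega$. Hence $\Theta(t,\omega):=g(t\omega)/(t^{-2}s(t\omega))$ is bounded in $C^6$, and
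\[
r(t\omega)=\frac{\Theta(t,\omega)+\Theta(-t,\omega)-2\Theta(0,\omega)}{2t^2}.
\]
Differentiating in $\omega$, we get $|t|^{|\beta|}|(\partial^\beta r)(t\omega)|\le\frac12\sup|\partial_t^2\partial_\omega^\beta\Theta|\le C$, which proves~\eqref{eq:symbol}.

\medskip
\emph{Step 3: conclusion.} The function $r\,\psi(L\,\cdot)$ vanishes at the non-zero points of $L^{-1}\RLat$, and its integral is $O(L^{-3})$ because $r$ is bounded. So $|\Err_L(r\,\psi(L\,\cdot))|\le CL^{-3}$. For $n\ge1$, the functions
\[
r_n(\xi)=r(\xi)\big(\psi(\xi/n)-\psi(L\xi)\big)
\]
are in $C_c^\infty(\R^3)$, vanish for $|\xi|\le c/L$, and satisfy~\eqref{eq:symbol} uniformly in $n$ and $L$. The Poisson summation formula and four integrations by parts give
\[
|\Err_L(r_n)|=\frac1{|\BZ|}\Bigg|\sum_{R\in\Lat\setminus\{0\}}\int_{\R^3}r_n(\xi)\,\re^{\ri LR\cdot\xi}\,\rd\xi\Bigg|
\le\frac C{L^4}\|\Delta^2r_n\|_{L^1}
\le\frac C{L^4}\int_{|\xi|\ge c/L}\frac{\rd\xi}{|\xi|^4}\le\frac C{L^3}.
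\]
We let $n\to\infty$ with $L$ fixed. By Step 1, the terms of the series $\Err_L(r_n)$ are $O(|k|^{-4})$ uniformly in $n$, so $\Err_L(r_n)$ tends to $\Err_L(r-r\,\psi(L\,\cdot))$ by dominated convergence. Adding the two parts, we obtain $|\Err_L(r)|\le CL^{-3}$.
\end{proof}

\end{document}
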